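\documentclass[10pt,reqno]{amsart}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{FDone}{Assumption FD1}
\newtheorem*{FDtwo}{Assumption FD2}
\newtheorem*{FDDK}{Definition FD-DK}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W_1}
\newcommand{\Enum}{\mathrm{Err}_{num}}
\newcommand{\Eneg}{\mathrm{Err}_{neg}}
\newcommand{\Elay}{\mathrm{Err}_{lay}}
\allowdisplaybreaks

\begin{document}

\title[Sharp error bounds for the discrete Dean--Kawasaki equation]{Sharp error bounds for the finite difference Dean--Kawasaki equation at all particle densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite difference discretisations of the Dean--Kawasaki equation are known to reproduce the density fluctuations of $N$ Brownian particles if the density is bounded above and below and the mesh size $h$ satisfies $Nh^d\gtrsim\log^2N$. We determine the accuracy of the same schemes without these assumptions. In the $1$-Wasserstein distance, truncated at one, the worst-case error over all initial configurations is of exact order
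$\min\{1,\,h^2+(Nh^d\log(2+Nh^d))^{-1}\}$.
For every sequence of consistent initial data, the schemes converge if and only if $Nh^d\to\infty$. For positive densities, the threshold at which they attain their full order is $Nh^d\asymp\log(1/h)$. The proofs rest on upper and lower bounds for the negative part of the solution in a single grid cell.
\end{abstract}

\maketitle

\section{Introduction}

The Dean--Kawasaki equation \cite{Dean,Kawasaki}
\begin{equation}\label{DK}
\partial_t\rho=\tfrac12\Delta\rho+N^{-1/2}\nabla\cdot(\sqrt\rho\,\boldsymbol\xi),
\end{equation}
where $\boldsymbol\xi$ is a space-time white noise, models the empirical measure
$\mu^N_t=N^{-1}\sum_{k=1}^N\delta_{w_k(t)}$
of $N$ independent Brownian motions. It has no martingale solutions other than these measures \cite{KLR}, so it yields a coarser description only after regularisation.

Cornalba and Fischer \cite{CF} studied finite difference schemes of order $p+1$ for \eqref{DK}, with mesh size $h$ and noise coefficient $\sqrt{\rho_h^+}$. Write
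\[
\lambda:=Nh^d,
\]
which is, up to a constant, the average number of particles per cell. The main theorem of \cite{CF} bounds the distance between the laws of the normalised fluctuations by
\begin{equation}\label{CFbound}
C_j\big(h^{p+1}+e^{-c\sqrt\lambda}+e^{-c/h}+N^{-j/2}\big),
\end{equation}
in a metric defined by functions with $2j-1$ bounded derivatives. It assumes that the mean density stays between two positive constants and that $\lambda\ge C\log^2N$. These assumptions keep $\rho_h$ positive with high probability. They exclude, for instance, a cloud of particles released into empty space.

We remove both assumptions, leave the scheme unchanged, and work in the Wasserstein distance $\W$, the strongest of the metrics in \eqref{CFbound}. For schemes of any order and in any dimension, we show that
\begin{equation}\label{informal}
\sup_{\text{initial configurations}}\min\{1,\W\}\ \asymp\ \min\Big\{1,\ h^2+\frac1{\lambda\log(2+\lambda)}\Big\}.
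\end{equation}
For densities bounded above and below, we show that
\[
c\,e^{-C\lambda}-Ch^{p+1}\ \le\ \W\ \le\ C\big(h^{p+1}+\lambda^{-1}e^{-c\lambda}\big).
\]
Both upper bounds are special cases of one estimate, expressed through the expected number of particles in each cell.

\subsection{Related literature}
The analysis of \cite{CF} was extended to weakly interacting particles in \cite{CFIR} and to discontinuous Galerkin methods in \cite{ACS}. Both works require a positive density and many particles per cell. The failure of discretisations at low occupation numbers motivates the hybrid algorithm of \cite{DAB}.

Djurdjevac, Kremp and Perkowski \cite{DKP} constructed a different, positivity-preserving regularisation of \eqref{DK}. It allows vacuum and has relative weak error $N^{-2/(d+2)}\log N$. See \cite{DJP} for the interacting case.

The closest work is that of Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP}, who treat a spectral regularisation at length scale $\varepsilon$ with $N\varepsilon^d\gtrsim\log(1/\varepsilon)$. Their estimates concern Laplace transforms and moments, are uniform in time, and are superpolynomial for positive densities. For bounded densities which may vanish, they bound the relative error caused by the negative part by $(N\varepsilon^d)^{-1/2}$. They also give a one-dimensional example with relative error at least $cN^{-1/2}\varepsilon^{5/2}|\log\varepsilon|^{-3}$, and note that the two bounds do not match. For finite differences, \eqref{informal} replaces the power $\lambda^{-1/2}$ by $(\lambda\log\lambda)^{-1}$ and shows that this is optimal. Like \cite{DDP}, we detect the negative part through the variance of an observable.

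\section{Main results and summary}

Let $\rho_h$ be the solution of the scheme on the grid $G_{h,d}\subset\mathbb T^d$, and let $(\cdot,\cdot)_h$ be the discrete inner product. Precise definitions are in Subsections \ref{ss:not} and \ref{ss:ass}. Put $\bar\rho_h=\E\rho_h$ and $\bar\mu_t=\E\mu^N_t$. Fix smooth functions $\varphi_1,\dots,\varphi_M$ and times $T_1,\dots,T_M>0$, and set $T=\max_kT_k$ and $\tau=\frac12\min_kT_k$. We compare the laws of
\[
X=\Big(N^{1/2}\langle\mu^N_{T_k}-\bar\mu_{T_k},\varphi_k\rangle\Big)_{k\le M},\qquad
X^h=\Big(N^{1/2}\big(\rho_h(T_k)-\bar\rho_h(T_k),\varphi_k\big)_h\Big)_{k\le M}.
\]
The initial datum $\rho_{0,h}\ge0$ is arbitrary. Its consistency error $\varepsilon_0$ is defined in Assumption FD2. We distinguish three cases, each with a parameter $\kappa$:
\begin{itemize}
\item[(G)] no further assumption, and $\kappa=1$;
\item[(S)] $\rho_{0,h}$ is the restriction of a function $\rho_0\ge0$ with $\|\nabla^2\rho_0\|_\infty\le K_0$, and $\kappa=h^2$;
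\item[(P)] $0<\rho_{min}\le\bar\rho_h\le\rho_{max}$ on $[0,T]$, as in \cite{CF}, and $\kappa=0$.
\end{itemize}
The positive constants $c,C,h_0,\lambda_0$ depend only on $d$, the stencils, the $\varphi_k$, the $T_k$, and fixed parameters named in a statement, such as $K_0,\rho_{min},\rho_{max}$. Throughout, $h\le h_0$, the number $N\ge1$ is arbitrary, and Assumptions FD1 and FD2 are in force.

\begin{theorem}[Accuracy without density or scaling assumptions]\label{main1}
In each of the three cases,
\begin{equation}\label{upper}
\W(X^h,X)\le C(\Enum+\Elay+\Eneg),
\end{equation}
where
\[
\Enum=h^{p+1}+\varepsilon_0,\qquad \Elay=\kappa h^2,\qquad
\Eneg=\frac1\lambda\int_0^\tau\big(e^{-c\lambda\bar\rho_h^+(t)},1\big)_h\,dt .
\]
One always has
\begin{equation}\label{negworst}
\Eneg\le \frac{C}{\lambda\log(2+\lambda)}+Ch^{p+1},
\end{equation}
and in case \textup{(P)} one has $\Eneg\le C\lambda^{-1}e^{-c\lambda\rho_{min}}$.

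If $\lambda\ge1$ and $r\ge0$ is fixed, the right-hand side of \eqref{upper} also bounds $|\E\psi(X^h)-\E\psi(X)|$ for all $\psi$ with $|\nabla\psi(x)|\le(1+|x|)^r$. In particular, it bounds the error in every moment.
\end{theorem}

The lower bounds concern the first Fourier mode. Let $Z$ and $Z^h$ denote $X$ and $X^h$ for $(\varphi_1,\varphi_2)=(\cos x_1,\sin x_1)$ and $T_1=T_2=T$. We regard them as complex numbers.

\begin{theorem}[Lower bounds for a given initial datum]\label{main2}
\leavevmode
\begin{itemize}
\item[(a)] For every initial datum, $\W(Z^h,Z)\ge c\,e^{-C\lambda}-C\,\Enum$.
\item[(b)] For every initial datum,
\[
\E|Z^h|^2-\E|Z|^2\ge\frac c\lambda\int_h^{T/2}\big(\mathbf 1_{\{\lambda\bar\rho_h(t)\ge1\}}e^{-C\lambda\bar\rho_h(t)},1\big)_h\,dt-C\,\Enum .
\]
\item[(c)] If $\rho_{0,h}$ vanishes on a ball of fixed radius and $\lambda\ge\lambda_0$, then
\[
\E|Z^h|^2-\E|Z|^2\ge \frac{c}{\lambda\log^2\lambda}-C\,\Enum .
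\]
\item[(d)] If $p\ge2$, all particles start at $0$, and $\rho_{0,h}=h^{-d}\mathbf 1_{\{0\}}$, then $\varepsilon_0=0$ but $\E|Z^h|^2-\E|Z|^2\ge ch^2$.
\end{itemize}
\end{theorem}

\begin{theorem}[The worst-case error]\label{main3}
Assign to each initial configuration its cloud-in-cell density \eqref{CIC}. Then
\[
\sup_{w_1(0),\dots,w_N(0)}\min\{1,\W(Z^h,Z)\}\ \asymp\ \min\Big\{1,\ h^2+\frac1{\lambda\log(2+\lambda)}\Big\}.
\]
The upper bound holds for every choice of observables.
\end{theorem}

We comment on these statements.
\begin{itemize}
\item Along any sequence with $h\to0$ and $\varepsilon_0\to0$, the error tends to zero for all observables if and only if $Nh^d\to\infty$. This follows from Theorem \ref{main1} and Theorem \ref{main2}(a).
\item In case (P) with $\varepsilon_0=O(h^{p+1})$, Theorem \ref{main1} removes the last two terms of \eqref{CFbound} and replaces $e^{-c\sqrt\lambda}$ by $e^{-c\lambda}$. The full order $h^{p+1}$ is attained if $\lambda\ge C\log(1/h)$, and it is lost if $\lambda\le c\log(1/h)$.
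\item Optimising over $h$ gives the worst-case rate $(N\log N)^{-2/(d+2)}$. In case (S), a fourth-order scheme with $\varepsilon_0=O(h^4)$ achieves $(N\log N)^{-4/(d+4)}$, even with vacuum.
\item The term $\Elay$ comes from an initial layer. By Theorem \ref{main2}(d), it cannot be dropped for rough data.
\item Theorem \ref{main2}(b) has the same form as $\Eneg$, but counts only cells with at least one expected particle. For a \emph{fixed} datum with vacuum, this leaves one factor $\log\lambda$ between \eqref{negworst} and Theorem \ref{main2}(c). We do not know whether the noise sustains itself in empty regions, which is the issue behind this gap. We also do not identify the constants in the exponents, and we use more derivatives of the $\varphi_k$ than \cite{CF} does.
\end{itemize}

\subsection{Structure of the paper}
Subsections \ref{ss:not}--\ref{ss:ideas} introduce the scheme and the strategy. Theorem \ref{main1} is proved in Subsections \ref{ss:key}--\ref{ss:p1}, and Theorems \ref{main2} and \ref{main3} in Subsections \ref{ss:create}--\ref{ss:p3}. These proofs use the pointwise estimates of Subsection \ref{ss:point}, which depend only on the deterministic Appendix \ref{app}.

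\section{Analysis of the finite difference scheme}

\subsection{Notation}\label{ss:not}
Let $d\ge1$, $\mathbb T^d=[-\pi,\pi)^d$, $h=2\pi/L$ with $L\in2\mathbb N$, and $G_{h,d}=h\Z^d\cap\mathbb T^d$. We write
$(f,g)_h=h^d\sum_{x\in G_{h,d}}f(x)g(x)$ and $\|f\|_{1,h}=(|f|,1)_h$.
Functions on $\mathbb T^d$ are restricted to the grid without comment. The norms $\|\cdot\|_{L^q}$ refer to the probability space.

We often count particles per cell and use the time scale of the lattice:
\[
u(s,z)=\lambda\rho_h(h^2s,hz),\qquad \bar u=\E u,\qquad z\in\Z^d,\quad 0\le s\le S:=T/h^2 .
\]
Sums and $\ell^q$ norms of $L$-periodic functions are taken over one period. The symbol $*$ denotes convolution on $\Z^d$, and $(F\circledast F')_s=\int_0^sF_{s-s'}*F'_{s'}\,ds'$. Finally, $\omega(z)=e^{-|z|}$.

\subsection{Assumptions and the discrete model}\label{ss:ass}

\begin{FDone}[Discrete operators]
The operators $\Delta_h$ and $\nabla_h$ are the rescalings of fixed real finite stencils $\Delta_1$ and $\nabla_1$, with symbols $-a(\xi)$ and $ib(\xi)$. The stencil $\Delta_1$ is symmetric. For some $p\ge1$,
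\[
a(\xi)=|\xi|^2+O(|\xi|^{p+3}),\qquad b(\xi)=\xi+O(|\xi|^{p+2}),\qquad a(\xi)\ge c|\xi|^2\ \text{ on }[-\pi,\pi]^d .
\]
\end{FDone}

The last inequality is the usual ellipticity condition. It is not listed in \cite{CF}, but it holds for the standard central stencils of every order.

\begin{FDtwo}[Initial data]
The positions $w_k(0)$ and the grid function $\rho_{0,h}\ge0$ are deterministic, and
\[
\varepsilon_0:=\sup_{\|f\|_{C^{p+1}}\le1}\big|\langle\mu^N_0,f\rangle-(\rho_{0,h},f)_h\big|\le\tfrac12 .
\]
\end{FDtwo}

In particular, the mass $m_0=(\rho_{0,h},1)_h$ satisfies $|m_0-1|\le\varepsilon_0\le\frac12$. For any configuration one may take the cloud-in-cell density
\begin{equation}\label{CIC}
\rho_{0,h}(y)=\frac1\lambda\sum_{k=1}^N\prod_{i=1}^d\Big(1-\frac{|w_{k,i}(0)-y_i|}{h}\Big)^+ ,
\end{equation}
with distances measured on the circle. It has $m_0=1$ and $\varepsilon_0\le Ch^2$.

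\begin{FDDK}[The scheme of \cite{CF}]
The process $\rho_h$ starts from $\rho_{0,h}$ and satisfies, for all grid functions $f$,
\[
d(\rho_h,f)_h=\tfrac12(\Delta_h\rho_h,f)_h\,dt-N^{-1/2}h^{d/2}\sum_{y\in G_{h,d}}\sqrt{\rho_h^+(y)}\,\nabla_hf(y)\cdot d\beta_y ,
\]
where the $\beta_y$ are independent $d$-dimensional Brownian motions.
\end{FDDK}

The coefficients are continuous and have linear growth. Hence weak solutions exist and have finite moments. Our results hold for every weak solution. Mass is conserved, and $\bar\rho_h$ solves the discrete heat equation. Writing $(\nabla_1f)_i(y)=\sum_zv_i(z)f(y+z)$, the scheme in lattice units is
\begin{equation}\label{lattice}
du(x)=\tfrac12\Delta_1u(x)\,ds+\sum_{y,i}v_i(x-y)\sqrt{u^+(y)}\,dB_{y,i},
\end{equation}
with independent Brownian motions $B_{y,i}$. We abbreviate
\[
\nu(t)=\big\|\,\|\rho_h^-(t)\|_{1,h}\big\|_{L^2}.
\]

\subsection{Key ideas}\label{ss:ideas}

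\emph{Block 1. The recursion.} As observed in \cite{CF}, the cross-variations of the scheme agree with those of the particles up to numerical errors and a term linear in $\rho_h^-$. We iterate this comparison, as is done there. Each step costs two derivatives of a Gaussian-smoothed function and gains a time integral. The resulting singularities are integrable, so a Lipschitz function suffices at every order.

\emph{Block 2. Poissonian bounds in each cell.} Equation \eqref{lattice} has no parameter. Outside an initial layer, the fluctuations of a cell are controlled by its own mean $\bar u$, which gives $\E u^-\lesssim e^{-c\bar u}$. Even an empty cell therefore carries only $O(1)$ negative particles, and the total negative mass is $O(1/\lambda)$. The heat flow fills all cells by time $O(1/\log\lambda)$.

\emph{Block 3. Creation of negative mass.} The noise of a cell with $m$ particles can push a neighbour below zero, at a Girsanov cost $e^{-C(1+m)}$. Negative mass always increases the variance, so these events cannot cancel.

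\subsection{The key step for the upper bound}\label{ss:key}

\begin{proposition}\label{prop:key}
Let $\lambda\ge1$ and $|\nabla\psi(x)|\le(1+|x|)^r$. There is $\gamma=\gamma(d,p)>0$ such that, with $\Theta(t)=1+\sum_{k:T_k>t}(T_k-t)^{-1+2\gamma}$,
\[
|\E\psi(X^h)-\E\psi(X)|\le C\mathcal R,\qquad \mathcal R:=\Enum+\int_0^T\Theta(t)\nu(t)\,dt .
\]
\end{proposition}

\begin{proof}
Constant test functions have no fluctuations in either model. After a linear change of variables, we may thus assume that the $\varphi_k$ with a common time $T_k$ are linearly independent modulo constants. By mollification, we may assume that $\psi$ is smooth with polynomially growing derivatives. We also normalise $\psi(0)=0$.

Choose $j_0\in\mathbb N$ with $dj_0/2\ge p+1$. Since $\lambda\ge1$, we have $N^{-j_0/2}\le h^{p+1}$. Set $n_0=4j_0$ and $\gamma=1/(2n_0)$.

\medskip\noindent\textbf{Step 1: cross-variations.}
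Regard $P_t=e^{t\Delta/2}$, $P^h_t=e^{t\Delta_h/2}$ and $\nabla_h$ as Fourier multipliers on $\mathbb T^d$. This is compatible with restriction to the grid. Let $f$ range over a bounded subset of $C^\infty$. By FD1, so do
\begin{equation}\label{consist}
P_tf,\quad P^h_tf,\quad \nabla_hP^h_tf,\quad h^{-p-1}(P^h_t-P_t)f,\quad h^{-p-1}(\nabla_hP^h_t-\nabla P_t)f,
\end{equation}
uniformly in $h$ and $t\le T$. In particular, $|(\bar\rho_h(t),f)_h-\langle\bar\mu_t,f\rangle|\le C\,\Enum$.

Put $Y_s(f)=N^{1/2}\langle\mu^N_s-\bar\mu_s,f\rangle$ and $Y^h_s(f)=N^{1/2}(\rho_h(s)-\bar\rho_h(s),f)_h$. The processes $s\mapsto Y_s(P_{t-s}f)$ and $s\mapsto Y^h_s(P^h_{t-s}f)$ are martingales starting from zero. By \eqref{mass} and the Burkholder--Davis--Gundy inequality, all their moments are bounded. By linearity and \eqref{consist},
\begin{equation}\label{replace}
\|Y^h_s(P^h_{t-s}f)-Y^h_s(P_{t-s}f)\|_{L^q}\le C_qh^{p+1}.
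\end{equation}

Take two such martingales, with data $(t,f)$ and $(t',g)$, and let $\Gamma=\nabla P_{t-s}f\cdot\nabla P_{t'-s}g$. Their cross-variation rates for the particles and for the scheme are, respectively,
\begin{equation}\label{cross}
\langle\bar\mu_s,\Gamma\rangle+N^{-1/2}Y_s(\Gamma)
\qquad\text{and}\qquad
\langle\bar\mu_s,\Gamma\rangle+N^{-1/2}Y^h_s(\Gamma)+E_s .
\end{equation}
Indeed, the second rate is $(\rho_h^+,\Gamma_h)_h$ with $\Gamma_h=\nabla_hP^h_{t-s}f\cdot\nabla_hP^h_{t'-s}g$. Thus
\[
E_s=(\rho_h^-,\Gamma_h)_h+(\rho_h,\Gamma_h-\Gamma)_h+(\bar\rho_h,\Gamma)_h-\langle\bar\mu_s,\Gamma\rangle,
\qquad \|E_s\|_{L^2}\le C(\nu(s)+\Enum).
\]

\medskip\noindent\textbf{Step 2: Gaussian smoothing.}
Let $\phi^s_k=P_{T_k-s}\varphi_k$, and define
\[
\Sigma_{s,kl}=\mathbf 1_{\{s<T_k\wedge T_l\}}\langle\bar\mu_s,\nabla\phi_k^s\cdot\nabla\phi_l^s\rangle,\qquad
\Lambda_t=\int_t^T\Sigma_s\,ds .
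\]
Let $\psi^t$ be the convolution of $\psi$ with the centred Gaussian of covariance $\Lambda_t$. Then $\psi^T=\psi$ and $\partial_t\psi^t=-\frac12\Sigma_t:\nabla^2\psi^t$. We claim that
\begin{equation}\label{cov}
y\cdot\Lambda_ty\ge c\sum_k(T_k-t)^+y_k^2\qquad\text{for all }y\in\mathbb R^M.
\end{equation}

For $s\ge\tau$, the density of $\bar\mu_s$ is at least $c$, whatever the initial configuration. Hence
\[
y\cdot\Lambda_ty\ge c\int_{t\vee\tau}^TQ_s\,ds,\qquad Q_s=\int_{\mathbb T^d}\Big|\nabla\sum_{k:T_k>s}y_k\phi_k^s\Big|^2dx .
\]
Let $t'$ be the first observation time after $t$. Let $y'$ collect the components with $T_k=t'$, and $y''$ those with $T_k>t'$. The form $\int_{t'}^TQ_s\,ds$ is positive definite in $y''$: consider the last nonzero block of $y''$ and use the injectivity of the heat semigroup. On $(t\vee\tau,t')$, an interval of length at least $(t'-t)/2$, we have $Q_s\ge(c|y'|^2-C|y''|^2)^+$. Adding a small multiple of the second bound to the first proves \eqref{cov}.

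Call a multi-index $\alpha$ \emph{admissible at time $t$} if $\alpha_k=0$ whenever $T_k\le t$. For such $\alpha$ with $|\alpha|\le n_0$,
\begin{equation}\label{smooth}
|\partial^\alpha\psi^t(x)|\le C(1+|x|)^{r+1}\,\Pi_\alpha(t),\qquad
\Pi_\alpha(t):=\prod_{k:\alpha_k>0}(T_k-t)^{-\alpha_k(1/2-\gamma)} .
\end{equation}
This is clear for $\alpha=0$. Otherwise, use \eqref{cov} to split off a Gaussian with diagonal covariance $c(T_k-t)^+$. Let $k_0$ minimise $T_k$ on the support of $\alpha$. Put one derivative $\partial_{k_0}$ on $\psi$ and all the others on that Gaussian. This gives the factor $(T_{k_0}-t)^{1/2}\prod_k(T_k-t)^{-\alpha_k/2}$, and $(T_{k_0}-t)^{1/2}\le C\prod_k(T_k-t)^{\gamma\alpha_k}$.

\medskip\noindent\textbf{Step 3: the induction.}
Define martingales with terminal values $X$ and $X^h$ by
\[
X_{s,k}=Y_{s\wedge T_k}(P_{(T_k-s)^+}\varphi_k),\qquad X^h_{s,k}=Y^h_{s\wedge T_k}(P^h_{(T_k-s)^+}\varphi_k).
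\]
For $\alpha$ admissible at time $t$ and $\boldsymbol f=(f_1,\dots,f_n)$, let
\[
\mathcal D(t,\alpha,\boldsymbol f)=\E\Big[\partial^\alpha\psi^t(X^h_t)\prod_{i\le n}Y^h_t(f_i)\Big]-\E\Big[\partial^\alpha\psi^t(X_t)\prod_{i\le n}Y_t(f_i)\Big].
\]
We prove by induction on $2j+n$ that
\begin{equation}\label{induct}
|\mathcal D(t,\alpha,\boldsymbol f)|\le C\,\Pi_\alpha(t)\big(\mathcal R+N^{-j/2}\big)\qquad\text{whenever }|\alpha|+4j+2n\le n_0,
\end{equation}
uniformly for $f_i$ in bounded subsets of $C^\infty$. For $j=0$, this follows from \eqref{smooth} and the moment bounds.

Let $j\ge1$. Apply It\^o's formula on $[0,t]$ to $\partial^\alpha\psi^s(X_s)\prod_iV_{s,i}$, where $V_{s,i}=Y_s(P_{t-s}f_i)$. The drift is
\begin{align*}
&\tfrac12\sum_{k,l}\partial^{\alpha+e_k+e_l}\psi^s\Big(\tfrac{d}{ds}\langle X_k,X_l\rangle-\Sigma_{s,kl}\Big)\prod_iV_i
+\sum_{k,i}\partial^{\alpha+e_k}\psi^s\,\tfrac{d}{ds}\langle X_k,V_i\rangle\prod_{i'\ne i}V_{i'}\\
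&\qquad+\sum_{i<i'}\partial^\alpha\psi^s\,\tfrac{d}{ds}\langle V_i,V_{i'}\rangle\prod_{i''\ne i,i'}V_{i''},
\end{align*}
where only indices with $T_k,T_l>s$ contribute. The same formula holds for the scheme, with $V^h_{s,i}=Y^h_s(P^h_{t-s}f_i)$. The initial values in the two models agree.

Insert \eqref{cross}, use \eqref{replace}, take expectations and subtract. Apart from the errors due to $E_s$ and \eqref{replace}, we obtain time integrals of terms $\mathcal D(s,\alpha',\boldsymbol f')$ with bounded deterministic coefficients. Here $\alpha'\ge\alpha$ is admissible at time $s$, and $\boldsymbol f'$ has $n'$ components. The possibilities are:
\[
\begin{array}{c|ccccc}
|\alpha'|-|\alpha|&2&1&1&0&0\\
n'-n&1&0&-1&-1&-2\\
\text{prefactor}&N^{-1/2}&N^{-1/2}&1&N^{-1/2}&1
\end{array}
\]
Use the induction hypothesis with $j-1$ when the prefactor is $N^{-1/2}$, and with $j$ otherwise. In every case $2j+n$ decreases and $|\alpha|+4j+2n$ does not increase. Moreover,
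\[
\Pi_{\alpha'}(s)\le C\,\Pi_\alpha(t)\Theta(s),\qquad \int_0^T\Theta(s)\,ds\le C .
\]
These terms therefore obey \eqref{induct}. By H\"older's inequality and \eqref{smooth}, the errors are bounded by $C\,\Pi_\alpha(t)\int_0^t\Theta(s)(\nu(s)+\Enum)\,ds$. This proves \eqref{induct}.

The proposition is the case $t=T$, $\alpha=0$, $n=0$, $j=j_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{ss:p1}
Since $\|\bar\rho_h\|_{1,h}\le C$, Jensen's inequality gives, for every $c'>0$,
\begin{equation}\label{jensen}
\big(e^{-c'\lambda\bar\rho_h^+},1\big)_h\ge e^{-Cc'\lambda}.
\end{equation}
If $\lambda\le1$, then \eqref{mass} and \eqref{jensen} yield
$\W(X^h,X)\le\E|X^h|+\E|X|\le C\lambda^{-1/2}\le C\,\Eneg$.

If $\lambda\ge1$, insert \eqref{nubound} into Proposition \ref{prop:key}. On $[0,\tau]$ the weight $\Theta$ is bounded, so this interval contributes at most $C(\Eneg+\kappa h^2)$. On $[\tau,T]$ we have $\bar\rho_h\ge c$ by \eqref{gauss}, so this interval contributes at most $C(\lambda^{-1}e^{-c\lambda}+\kappa h^4)$. By \eqref{jensen}, the exponential term is bounded by $C\,\Eneg$ if the constant in the definition of $\Eneg$ is small enough. This proves \eqref{upper} and its extension to polynomial growth.

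The bound on $\Eneg$ in case (P) is immediate. For $\lambda\le2$ or $\lambda\ge h^{-p-1}$, estimate \eqref{negworst} follows from $\Eneg\le C/\lambda$. In the remaining range, note that the heat kernel on $\mathbb T^d$ is at least $ce^{-C/t}$ for $t\le T$. By \eqref{gauss}, it follows that $\bar\rho_h(t)\ge c\lambda^{-1/2}$ for $C/\log\lambda\le t\le T$. Hence
\[
\Eneg\le C\lambda^{-1}\big(1/\log\lambda+e^{-c\sqrt\lambda}\big),
\]
which gives \eqref{negworst}. \qed

\subsection{The key step for the lower bounds}\label{ss:create}
The stencil $v_1$ is nonzero and sums to zero, so it takes both signs. We can therefore fix $z_*\ne0$ and a multiple $\chi$ of $v_1$ with $\chi(0)\ge0$ and $\chi(z_*)=-1$. We measure the size of $u$ near $y$ by
\[
U(s,y)=\Big(\sum_{z\in\Z^d}e^{-2|z|}u(s,y+z)^2\Big)^{1/2}\le(\omega*|u|)(s,y).
\]
The next lemma is a quantitative version of the control argument used in support theorems for diffusions.

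\begin{lemma}[Creation of negative mass]\label{lem:create}
For each $R\ge1$ there are $\delta\in(0,\frac12]$ and $C_R$ with the following property. Let $m>0$, $\eta_m=\delta\min\{2m,1\}$ and $s\le S-1$. On the event $\{u(s,y)\ge m,\ U(s,y)\le Rm\}$,
\[
\PP\big[u(s+\eta_m,y+z_*)\le-m\,\big|\,\mathcal F_s\big]\ge e^{-C_R(1+m)} .
\]
\end{lemma}

\begin{proof}
We work conditionally on $\mathcal F_s$, on the given event. Write $\eta=\eta_m$ and $J=Re^{|z_*|}+2$. Let $s_*$ be the first time after $s$ at which $u(\cdot,y)\le m/2$, capped at $s+\eta$.

By Girsanov's theorem, there is a measure $\mathbb Q$ under which $B_{y,1}$ has drift $-Jm/(\eta\,v_1(z_*)\sqrt{u(y)})$ on $[s,s_*]$. This drift is bounded, and the time integral of its square is at most $CJ^2m/\eta\le CJ^2(1+m)/\delta$. Thus
\begin{equation}\label{girs}
\E\big[(d\mathbb Q/d\PP)^2\big]\le\exp\big(CJ^2(1+m)/\delta\big).
\end{equation}
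Under $\mathbb Q$, equation \eqref{lattice} has the additional drift $(Jm/\eta)\chi(\cdot-y)$ on $[s,s_*]$.

The stencils are finite and $\eta\le\min\{m,1\}$. It\^o's formula for $U=U(\cdot,y)$ therefore gives
\[
\frac{d}{ds'}\E_{\mathbb Q}U^2\le C\,\E_{\mathbb Q}\Big[U^2+U+\frac{Jm}\eta U\Big]\le\frac C\eta\big(\E_{\mathbb Q}U^2+J^2m^2\big).
\]
By Gronwall's lemma, $\E_{\mathbb Q}U^2\le C_R'm^2$ on $[s,s+\eta]$, where $C_R'$ does not depend on $\delta$.

At each of the sites $y$ and $y+z_*$, consider the increment of $u$ since time $s$, with the additional drift removed. Its supremum in absolute value over $[s,s+\eta]$ has $\mathbb Q$-expectation at most
\[
C_R''\big(\eta m+\sqrt{\eta m}\big)\le 3C_R''\sqrt\delta\,m .
\]
Choose $\delta$ so small that both suprema are less than $m/2$ on an event $F$ with $\mathbb Q[F]\ge\frac12$. Since $\chi(0)\ge0$, on $F$ we have $u(\cdot,y)>m/2$ throughout, so $s_*=s+\eta$. Consequently, on $F$,
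\[
u(s+\eta,y+z_*)\le Re^{|z_*|}m-Jm+m/2\le-m .
\]
Finally, $\mathbb Q[F]^2\le\PP[F]\,\E[(d\mathbb Q/d\PP)^2]$, and \eqref{girs} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}\label{ss:p2}

\noindent\textbf{Step 1: the excess variance.}
Put $a_h=h^{-2}a(he_1)$ and $b_h=h^{-1}b(he_1)$. Both $a_h$ and $|b_h|^2$ equal $1+O(h^{p+1})$. The complex martingale $Z^h_t=Y^h_t(P^h_{T-t}e^{ix_1})$ has terminal value $Z^h$. Since $\|\rho_h^+\|_{1,h}=m_0+\|\rho_h^-\|_{1,h}$, the compensator of $|Z^h_t|^2$ is
\begin{equation}\label{bracket}
[Z^h]_t=m_0\int_0^t|b_h|^2e^{-a_h(T-t')}dt'+\mathcal G_t,\qquad
\mathcal G_t:=\int_0^t|b_h|^2e^{-a_h(T-t')}\|\rho_h^-(t')\|_{1,h}\,dt' .
\end{equation}
On the other hand, $\E|Z|^2=1-e^{-T}$. Hence
\begin{equation}\label{excess}
\E|Z^h|^2-\E|Z|^2=\E\mathcal G_T+\mathsf d,\qquad|\mathsf d|\le C\,\Enum,
\end{equation}
where $\mathsf d$ depends on the initial data only through $m_0$.

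\medskip\noindent\textbf{Step 2: proof of (b).}
Let $D$ be the function from Lemma \ref{lem:mean}, in case (G). By \eqref{Lq} and \eqref{meanfield},
\[
\|U\|_{L^2}\le C(1+|\bar u|+D+\omega*D).
\]
At time $s$, at most $C_nN(1+s)^{-n}$ sites have $D+\omega*D>1$. At any other site with $\bar u\ge1$, we have $\|u\|_{L^2}\le\|U\|_{L^2}\le C\bar u$.

Set $m=\bar u/2$. From $m\le\E[u\mathbf 1_{\{u\ge m\}}]$ and the Cauchy--Schwarz inequality, we get $\PP[u\ge m]\ge c$. By Markov's inequality, $\PP[u\ge m,\ U\le Rm]\ge c/2$ for a fixed large $R$. Here $\eta_m=\delta$, so Lemma \ref{lem:create} gives
\[
\E\|u^-(s+\delta)\|_{\ell^1}\ge c\sum_y\mathbf 1_{\{\bar u(s,y)\ge1\}}e^{-C\bar u(s,y)}-C_nN(1+s)^{-n}.
\]
Integrating over $1/h\le s\le S/2$ and returning to the original units, we obtain for every $n$
\begin{equation}\label{Glower}
\E\mathcal G_T\ge\frac c\lambda\int_h^{T/2}\big(\mathbf 1_{\{\lambda\bar\rho_h\ge1\}}e^{-C\lambda\bar\rho_h},1\big)_h\,dt-C_nh^n .
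\end{equation}
Together with \eqref{excess}, this proves (b).

\medskip\noindent\textbf{Step 3: proof of (c).}
We may assume $\lambda\le h^{-p-1}$, since otherwise (c) follows from (b). Let $\rho^*$ be as in \eqref{gauss}, and let $x$ be a grid point in the concentric ball of half the radius. Then $\rho^*(t,x)\le Ce^{-c/t}$ and $\rho^*(T/4,x)\ge c$. So there is $t_x\in[c/\log\lambda,T/4]$ with $\lambda\rho^*(t_x,x)=4$.

The explicit formula for the periodic heat kernel gives $|\partial_t\rho^*|\le Ct^{-2}\rho^*$ for $t\le T$. Thus $2\le\lambda\rho^*(\cdot,x)\le8$ on $[t_x,t_x+c/\log^2\lambda]\subset[h,T/2]$. By \eqref{gauss}, $1\le\lambda\bar\rho_h(\cdot,x)\le11$ on this interval. Now (b) implies (c).

\medskip\noindent\textbf{Step 4: proof of (d).}
Write $a(\xi)=-\sum_z\mathsf c(z)\cos(\xi\cdot z)$. For $p\ge2$ we have $\sum_z\mathsf c(z)z_1^2=2$ and $\sum_z\mathsf c(z)z_1^4=0$. Hence $\mathsf c(z_0)<0$ for some $z_0\ne0$. For the given datum,
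\[
\bar u(s,z_0)=N\big(\tfrac12\mathsf c(z_0)s+O(s^2)\big),
\]
uniformly in $L$. Since $\E u^-\ge\bar u^-$, it follows that $\E\mathcal G_T\ge ch^2$. Now use \eqref{excess} and $\Enum\le h^3$.

\medskip\noindent\textbf{Step 5: reduction of (a) to a stopped process.}
Let $\sigma=\inf\{s:\mathcal G_{h^2s}=2\}\wedge S$ and $\mathsf g=\E\mathcal G_{h^2\sigma}$. Treating $\sigma<S$ and $\sigma=S$ separately in \eqref{bracket}, we find
\[
\E|Z|^2+\tfrac12\mathcal G_{h^2\sigma}-C\,\Enum\le[Z^h]_{h^2\sigma}\le C .
\]
In particular, $\E|Z^h_{h^2\sigma}|^4\le C$.

For $\ell\ge1$, the function $\psi_\ell(z)=|z|^2-((|z|-\ell)^+)^2$ is convex and $2\ell$-Lipschitz, and $0\le|z|^2-\psi_\ell(z)\le|z|^4/\ell^2$. By conditional Jensen,
\[
2\ell\,\W(Z^h,Z)\ge\E\psi_\ell(Z^h_{h^2\sigma})-\E|Z|^2\ge\tfrac12\mathsf g-C\,\Enum-C\ell^{-2}.
\]
Taking $\ell$ to be a large multiple of $\mathsf g^{-1/2}$ gives $\W(Z^h,Z)\ge c\,\mathsf g^{3/2}-C\,\Enum$. It remains to show that $\mathsf g\ge ce^{-C\lambda}$.

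\medskip\noindent\textbf{Step 6: the lower bound on $\mathsf g$.}
We first control how concentrated $u$ is. The function $\tilde u=u-\bar u$ has zero sum, and $|b|^2\le Ca$. By It\^o's formula, $\sum_x\tilde u\,(-\Delta_1)^{-1}\tilde u$ has drift at most $-\|\tilde u\|_{\ell^2}^2+C\|u^+\|_{\ell^1}$. Therefore
\[
\E\int_0^\sigma\|\tilde u\|_{\ell^2}^2\,ds\le C\,\E\int_0^\sigma\|u^+\|_{\ell^1}\,ds\le CNS,
\]
where the last step uses the definition of $\sigma$. On $I=[S/2,S-1]$, estimate \eqref{gauss} gives $\|\bar u\|_{\ell^2}^2\le C\lambda N$. So for a large constant $A$,
\begin{equation}\label{energy}
\frac1{|I|}\int_I\PP\big[s<\sigma,\ \|u(s)\|_{\ell^2}^2>A(1+\lambda)N\big]\,ds\le\frac14 .
\end{equation}

Mass conservation gives $\|u^+\|_{\ell^1}\ge N/2$ and $\sum_yU(y)\le C\|u\|_{\ell^1}\le2C\|u^+\|_{\ell^1}$. Fix $R$ so large that the sites with $0<u(y)<2U(y)/R$ carry at most a quarter of $\|u^+\|_{\ell^1}$. Set
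\[
m_1=8A(1+\lambda),\qquad \varpi=e^{-C_R(1+m_1)} .
\]
If $\PP[\sigma<S]\ge\varpi/8$, then $\mathsf g\ge\varpi/4$ and we are done. Assume the contrary. For $s\in I$, let $F_s$ be the event that
\[
\PP[\sigma<S\,|\,\mathcal F_s]\le\varpi/2\qquad\text{and}\qquad\|u(s)\|_{\ell^2}^2\le A(1+\lambda)N .
\]
The first condition implies $s<\sigma$, and it fails with probability at most $1/4$. With \eqref{energy}, we get $\int_I\PP[F_s]\,ds\ge|I|/2$.

On $F_s$, the sites with $u(y)>m_1$ carry mass at most $N/8\le\|u^+\|_{\ell^1}/4$. Hence the sites with $2U(y)/R\le u(y)\le m_1$ carry mass at least $N/4$. For $m\in2^{\Z}$ with $m\le m_1$, define
\[
F_{s,y,m}=F_s\cap\{m\le u(s,y)<2m,\ U(s,y)\le Rm\}.
\]
We have shown that
\[
\sum_{y,m}m\int_I\PP[F_{s,y,m}]\,ds\ge \frac{N|I|}{16}.
\]
By Lemma \ref{lem:create}, on $F_{s,y,m}$ the event $\{\sigma=S,\ u(s+\eta_m,y+z_*)\le-m\}$ has conditional probability at least $\varpi/2$. Since $\sum_{m\in2^\Z}m\mathbf 1_{\{u\le-m\}}\le2u^-$, we conclude that
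\[
\E\Big[\mathbf 1_{\{\sigma=S\}}\int_0^S\|u^-\|_{\ell^1}\,ds\Big]\ge\frac{\varpi N|I|}{64}.
\]
Thus $\mathsf g\ge c\varpi$, which proves (a). \qed

\subsection{Proof of Theorem \ref{main3}}\label{ss:p3}
For the data \eqref{CIC} we have $\Enum\le Ch^2$, so Theorem \ref{main1} gives the upper bound. For $\lambda\le\lambda_0$, the lower bound follows from Theorem \ref{main2}(a). Let $\lambda\ge\lambda_0$, with $\lambda_0$ large. Put $\mathfrak r=h^2+1/(\lambda\log\lambda)$ and, taking suprema over configurations,
\begin{gather*}
\mathfrak w=\sup\W(Z^h,Z),\qquad \mathfrak g=\sup\E\mathcal G_T,\\
\mathfrak e=\sup\Big(\big|\E|Z^h|^2-\E|Z|^2\big|+\big|\E(Z^h)^2-\E Z^2\big|\Big).
\end{gather*}

\noindent\textbf{Step 1: a nearly uniform configuration.}
Place $\lfloor N/L^d\rfloor$ or $\lceil N/L^d\rceil$ particles at each grid point. Then $\bar u=N/L^d+O(1)$ by Lemma \ref{lem:kernel}(i). So (P) holds with fixed constants, and \eqref{nubound} gives $\E\mathcal G_T\le Ce^{-c\lambda}$. The number $\mathsf d$ in \eqref{excess} is the same for all configurations. Hence $|\mathsf d|\le\mathfrak e+Ce^{-c\lambda}$, and
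\begin{equation}\label{ge}
\mathfrak g\le2\mathfrak e+Ce^{-c\lambda}.
\end{equation}

\noindent\textbf{Step 2: point masses.}
Independence gives $\E Z^2=\mathsf q\langle\mu^N_0,e^{2ix_1}\rangle$ with $\mathsf q=e^{-2T}-e^{-T}\ne0$. Computing the bracket as in \eqref{bracket} gives
\[
\E(Z^h)^2=\mathsf q_h(\rho_{0,h},e^{2ix_1})_h+O(\E\mathcal G_T),
\]
where $\mathsf q_h$ does not depend on the data. Put all particles first at $0$, and then at $he_1/2$. This yields
\[
|\mathsf q_h-\mathsf q|+|\mathsf q_h\cos h-\mathsf q|\le C(\mathfrak e+\mathfrak g).
\]
Therefore $h^2\le C(\mathfrak e+\mathfrak g)$.

\medskip\noindent\textbf{Step 3: a point mass on a dilute background.}
Suppose $\lambda\le h^{-2}$. Place two particles at each grid point and all the others at the origin. Apply \eqref{gauss} to the point mass alone. For $|x|\ge1$ and $h\le t\le c_0/\log\lambda$, with $c_0$ small, we get
\[
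|\lambda\bar\rho_h(t,x)-2|\le C\lambda\big(e^{-c/t}+h^3\big)\le1 .
\]
So \eqref{Glower} gives $\mathfrak g\ge c/(\lambda\log\lambda)-Ch^3$.

\medskip\noindent\textbf{Step 4: conclusion.}
Steps 2 and 3 show that $\mathfrak r\le C(\mathfrak e+\mathfrak g)$. (For $\lambda>h^{-2}$, Step 2 alone suffices.) By \eqref{ge}, we get $\mathfrak e\ge c\,\mathfrak r$ if $\lambda_0$ is large.

Using a smooth cutoff at radius $\ell\ge1$, split each of $|z|^2$, $\mathrm{Re}\,z^2$ and $\mathrm{Im}\,z^2$ into two parts. The first is $C\ell$-Lipschitz, and the second has gradient at most $C\ell^{-1}(1+|z|)^2$. Theorem \ref{main1} with $r=2$, applied to the second part, gives
\[
\mathfrak e\le C\ell\,\mathfrak w+C\ell^{-1}\mathfrak r .
\]
Choosing $\ell$ to be a large constant proves $\mathfrak w\ge c\,\mathfrak r$. \qed

\subsection{Pointwise bounds for the moments and the negative part}\label{ss:point}

\begin{proposition}\label{prop:point}
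Let $D$ be as in Lemma \ref{lem:mean}. For all $\lambda>0$ and $q\ge2$, at every point of $[0,S]\times\Z^d$,
\begin{align}
\|u\|_{L^q}&\le C_q(1+|\bar u|+D),\label{Lq}\\
\|u^-\|_{L^2}&\le C\big(e^{-c\bar u^+}+D\big).\label{negpoint}
\end{align}
Consequently, for $t\le T$,
\begin{align}
\big\|\,\|\rho_h(t)\|_{1,h}\big\|_{L^q}&\le C_q(1+\lambda^{-1}),\label{mass}\\
\nu(t)&\le\frac C\lambda\big(e^{-c\lambda\bar\rho_h^+(t)},1\big)_h+C\kappa(1+t/h^2)^{-2}.\label{nubound}
\end{align}
\end{proposition}

\begin{proof}
Let $K$, $\mathcal K$ and $\epsilon$ be as in Lemma \ref{lem:kernel}. Test \eqref{lattice} with the periodic lattice heat kernel, run backwards from $(s,x)$. This exhibits $(u-\bar u)(s,x)$ as the terminal value of a continuous martingale which starts from zero and has bracket at most $C(K\circledast u^+)(s,x)$.

For such martingales, $\|M\|_{L^q}^2\le Cq\|\langle M\rangle\|_{L^{q/2}}$ with a universal constant \cite{Davis}. Put $e_q=\|u-\bar u\|_{L^q}$. Minkowski's and Young's inequalities give
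\[
e_q^2\le Cq\,K\circledast(|\bar u|+e_q)\le CK\circledast(q|\bar u|+q^2)+\epsilon K\circledast e_q^2 .
\]
The function $e_q$ is bounded on $[0,S]\times\Z^d$, so we may iterate this inequality. Using \eqref{meanfield}, we obtain
\begin{equation}\label{bernstein}
e_q^2\le C\,\mathcal K\circledast(q|\bar u|+q^2)\le C(q|\bar u|+qD+q^2),
\end{equation}
with $C$ independent of $q$. This implies \eqref{Lq}.

For \eqref{negpoint}, suppose first that $\bar u\ge\max\{D,A_1\}$, where $A_1\ge1$ is a large constant. Take $q=c\bar u\ge2$, with $c$ so small that \eqref{bernstein} gives $e_q\le\bar u/e$. On $\{u<0\}$ we have $|u-\bar u|>\bar u$. Therefore
\[
\E(u^-)^2\le\bar u^2(e_q/\bar u)^q\le\bar u^2e^{-c\bar u}.
\]
Otherwise, $|\bar u|\le A_1+D$, because $\bar u^-\le D$. Then \eqref{Lq} gives $\|u^-\|_{L^2}\le C(1+D)$. In this case either $\bar u<A_1$ or $D\ge1$, and \eqref{negpoint} follows.

Summing over the grid and using Lemma \ref{lem:mean} gives \eqref{mass} and \eqref{nubound}.
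\end{proof}

\appendix

\section{Estimates for the discrete heat flow}\label{app}

Let
\[
H_s(z)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{i\xi\cdot z-sa(\xi)/2}\,d\xi,\qquad g_s(z)=(2\pi s)^{-d/2}e^{-|z|^2/2s}.
\]
Then $\bar u(s)=H_s*u_0$, where $u_0=u(0,\cdot)$. The kernel $H_s$ may change sign. We estimate it by the classical method of shifting the contour.

\begin{lemma}\label{lem:kernel}
There are constants $\epsilon>0$ and $A\ge1$, and nonnegative kernels $K$ and $\Phi$, with the following properties. Here $K$ is even in $z$, and $\mathcal K:=\sum_{n\ge1}\epsilon^{n-1}K^{\circledast n}$.
\begin{itemize}
\item[(i)] We have $\sup_s\|H_s\|_{\ell^1}<\infty$ and $\int_0^\infty\|\mathcal K_s\|_{\ell^1}\,ds<\infty$. For $s\le S$,
\[
\Big|\sum_{j\in\Z^d}\nabla_1H_s(z+Lj)\Big|^2\le C\sum_{j\in\Z^d}K_s(z+Lj).
\]
\item[(ii)] We have $\Phi_s(z)\le C_n(1+s+|z|)^{-n}$ for every $n$, and
\[
\omega*|H_s|+(\mathcal K\circledast|H|)_s\le AH_s+\Phi_s\quad(s\ge0),\qquad
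|H_s-g_s|\le\tfrac14g_s+\Phi_s\quad(s\ge1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\ell_s=\sqrt{1+s}$ and $F^\theta(z)=e^{\theta\cdot z}F(z)$.

\medskip\noindent\textbf{Step 1: shifting the contour.}
The symbol $a$ is entire, and $a(\zeta)=\zeta\cdot\zeta+O(|\zeta|^4)$ on bounded sets. By ellipticity, there is a small $\theta_0\in(0,\frac12]$ such that
\[
\mathrm{Re}\,a(\xi+i\theta)\ge c|\xi|^2-|\theta|^2-C|\theta|^4\qquad\text{for }\xi\in[-\pi,\pi]^d,\ |\theta|\le2\theta_0 .
\]
Also $|b(\xi+i\theta)|\le C(|\xi|+|\theta|)$. Replacing $\xi$ by $\xi+i\theta$ in the integral gives
\begin{equation}\label{shift}
|H_s(z)|+\frac{\ell_s}{1+\ell_s|\theta|}|\nabla_1H_s(z)|\le C\ell_s^{-d}\exp\big(-\theta\cdot z+\tfrac12s|\theta|^2+Cs|\theta|^4\big).
\end{equation}

From now on, $|\theta|\le\theta_0$. Apply \eqref{shift} with $\theta+\vartheta$, where $\vartheta$ has length $\theta_0/\ell_s$ and the direction of $z-s\theta$. This produces the extra factor $e^{-\theta_0|z-s\theta|/\ell_s}$, so that
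\begin{equation}\label{Htilt}
\|H_s^\theta\|_{\ell^1}+\ell_s^d\|H^\theta_s\|_{\ell^\infty}\le Ce^{s|\theta|^2/2+Cs|\theta|^4}.
\end{equation}
Next apply \eqref{shift} with $\theta/2+\vartheta$, where $\vartheta$ has length $\theta_0/\ell_s$ and the direction of $z$. If $\theta_0$ is small enough, we get
\[
|\nabla_1H_s(z)|\le C\ell_s^{-d-1}e^{-\theta_0|z|/\ell_s}e^{-\theta\cdot z/2+s|\theta|^2/4}.
\]
Define
\[
K_s(z)=\ell_s^{-2d-2}e^{-\theta_0|z|/\ell_s}\inf_{|\theta|\le\theta_0}e^{-\theta\cdot z+s|\theta|^2/2}.
\]
For $s\le S$ we have $\ell_s\le CL$, so $\sum_je^{-\theta_0|z+Lj|/\ell_s}\le C$. The Cauchy--Schwarz inequality now gives the periodisation bound in (i).

\medskip\noindent\textbf{Step 2: the iterated kernel.}
By definition,
\begin{equation}\label{Ktilt}
\ell_s^{d+2}\|K_s^\theta\|_{\ell^1}+\ell_s^{2d+2}\|K_s^\theta\|_{\ell^\infty}\le Ce^{s|\theta|^2/2}.
\end{equation}
If two kernels satisfy \eqref{Ktilt} with constants $C'$ and $C''$, their $\circledast$-product satisfies it with constant $C_dC'C''$. To see this, split the time integral at $s/2$, put the $\ell^1$ norm on the factor with the smaller time, and use $\int_0^\infty\ell_s^{-d-2}ds<\infty$. Hence $\mathcal K$ satisfies \eqref{Ktilt} for small $\epsilon$. Taking $\theta=0$ here and in \eqref{Htilt} completes the proof of (i).

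Let $\Psi_s=\omega*|H_s|+(\mathcal K\circledast|H|)_s$, and note that $\Psi_s\ge|H_s|$. The same splitting, together with \eqref{Htilt}, gives
\begin{equation}\label{Psi}
\Psi_s(z)\le C\ell_s^{-d}\exp\big(-\theta\cdot z+\tfrac12s|\theta|^2+Cs|\theta|^4\big).
\end{equation}

\medskip\noindent\textbf{Step 3: the bulk and its complement.}
Let $s\ge s_0$ and $|z|\le s^{3/5}$, with $s_0$ large. Take $\theta=z/s$, so that $s|\theta|^4\le s^{-3/5}$. Then \eqref{Psi} gives $\Psi_s\le Cg_s$. The shifted integrand for $H_s(z)$ equals
\[
e^{-|z|^2/2s}\exp\big(-\tfrac12s|\xi|^2+O(s|\xi|^4+s|\theta|^4)\big),
\]
and the second factor has modulus at most $Ce^{-cs|\xi|^2}$. Substitute $\xi=\xi'/\sqrt s$ and use dominated convergence. It follows that $H_s(z)/g_s(z)\to1$ as $s\to\infty$, uniformly for $|z|\le s^{3/5}$. For large $s_0$ and $A$, both inequalities in (ii) thus hold in this region with $\Phi=0$.

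Outside this region, choose $\theta$ of length $\theta_0/\ell_s$ in the direction of $z$. Then \eqref{Psi} gives $\Psi_s(z)\le Ce^{-\theta_0|z|/\ell_s}$, which is at most $C_n(1+s+|z|)^{-n}$ there. The same bound holds for $g_s$ when $s\ge1$. So we may take $\Phi_s=(A+1)\Psi_s+g_s\mathbf 1_{\{s\ge1\}}$ outside the region.
\end{proof}

\begin{lemma}\label{lem:mean}
In each of the cases \textup{(G)}, \textup{(S)} and \textup{(P)}, we have $\|\bar u(s)\|_{\ell^1}\le CN$. There is a deterministic periodic function $D\ge0$ such that, for $s\le S$ and every $n$,
\begin{equation}\label{meanfield}
\bar u^-\le D,\qquad \omega*|\bar u|+\mathcal K\circledast|\bar u|\le C|\bar u|+D,\qquad\|D(s)\|_{\ell^1}\le C_n\kappa N(1+s)^{-n}.
\end{equation}
Moreover, let $\rho^*(t)=P_t\sum_yh^d\rho_{0,h}(y)\delta_y$. For any nonnegative datum of mass at most $3/2$, and every $n$,
\begin{equation}\label{gauss}
|\bar\rho_h(t)-\rho^*(t)|\le\tfrac14\rho^*(t)+C_nh^n\qquad\text{on }G_{h,d},\quad h\le t\le T .
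\end{equation}
\end{lemma}

\begin{proof}
The $\ell^1$ bound follows from Lemma \ref{lem:kernel}(i). In case (P), that lemma also gives \eqref{meanfield} with $D=0$.

Since $u_0\ge0$, Lemma \ref{lem:kernel}(ii) implies in general that
\begin{equation}\label{super}
0\le\omega*|\bar u|+\mathcal K\circledast|\bar u|\le A\bar u+\Phi_s*u_0 .
\end{equation}
In case (G), take $D=\Phi_s*u_0$.

In case (S), nonnegativity and the bound on $\nabla^2\rho_0$ give
\[
u_0(x+z)\le u_0(x+z)+u_0(x-z)\le2u_0(x)+K_0\lambda h^2|z|^2 .
\]
Also $\|\Delta_1u_0\|_{\ell^\infty}\le C\lambda h^2$, so $u_0\le\bar u(s)+C\lambda h^2s$. Hence
\[
\Phi_s*u_0\le2\|\Phi_s\|_{\ell^1}\bar u+D,\qquad D:=C\lambda h^2\sum_{z\in\Z^d}(s+|z|^2)\Phi_s(z).
\]
Inserting this in \eqref{super} and using $L^d\lambda=(2\pi)^dN$ proves \eqref{meanfield}.

Finally, convolve the inequality $|H_s-g_s|\le g_s/4+\Phi_s$ with $z\mapsto\rho_{0,h}(hz)$, at $s=t/h^2\ge1/h$. The Gaussian term is exactly $\rho^*(t)$, and $\rho_{0,h}\le2h^{-d}$. This gives \eqref{gauss}.
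\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} K.~Arora, F.~Cornalba and T.~Shardlow. A discontinuous Galerkin approximation of the Dean--Kawasaki equation. arXiv:2609.06681, 2026.

\bibitem{CF} F.~Cornalba and J.~Fischer. The Dean--Kawasaki equation and the structure of density fluctuations in systems of diffusing particles. \emph{Arch. Ration. Mech. Anal.} 247, 2023. arXiv:2109.06500.

\bibitem{CFIR} F.~Cornalba, J.~Fischer, J.~Ingmanns and C.~Raithel. Density fluctuations in weakly interacting particle systems via the Dean--Kawasaki equation. \emph{Ann. Probab.} 54:155--215, 2026.

\bibitem{DDP} A.~Damnjanovi\'c, A.~Djurdjevac and N.~Perkowski. On the role of positivity preservation for high order approximations of the Dean--Kawasaki equation. arXiv:2608.00838, 2026.

\bibitem{Davis} B.~Davis. On the $L^p$ norms of stochastic integrals and other martingales. \emph{Duke Math. J.} 43:697--704, 1976.

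\bibitem{Dean} D.~S. Dean. Langevin equation for the density of a system of interacting Langevin processes. \emph{J. Phys. A} 29:L613--L617, 1996.

\bibitem{DAB} A.~Djurdjevac, A.~Almgren and J.~Bell. A hybrid algorithm for systems of non-interacting particles with an external potential. arXiv:2409.00299, 2024.

\bibitem{DJP} A.~Djurdjevac, X.~Ji and N.~Perkowski. Weak error of Dean--Kawasaki equation with smooth mean-field interactions. arXiv:2502.20929, 2025.

\bibitem{DKP} A.~Djurdjevac, H.~Kremp and N.~Perkowski. Weak error analysis for a nonlinear SPDE approximation of the Dean--Kawasaki equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 12:2330--2355, 2024.

\bibitem{Kawasaki} K.~Kawasaki. Stochastic model of slow dynamics in supercooled liquids and dense colloidal suspensions. \emph{Physica A} 208:35--64, 1994.

\bibitem{KLR} V.~Konarovskyi, T.~Lehmann and M.-K. von Renesse. Dean--Kawasaki dynamics: ill-posedness vs.\ triviality. \emph{Electron. Commun. Probab.} 24, 2019.

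\end{thebibliography}

\end{document}
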